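\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pout}{P_{\mathrm{out}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{The outage probability conjecture for MIMO channels:\\ a sharp SNR threshold for large arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Telatar conjectured in 1999 that the outage probability of a Rayleigh MIMO channel is minimized by sharing the power equally among some of the transmit antennas. We determine the minimizers when the number $r$ of receive antennas is large, for any number of transmit antennas, any bounded SNR and any outage level bounded away from $0$ and $1$. The conjecture is true when the SNR is at least $3/(4r)$, and the constant $3/4$ is best possible. Below this threshold it needs one correction: a single antenna may receive less power than the other active ones. We also prove that the conjecture has counterexamples for every $r\geq 2$.
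\end{abstract}

\section{The conjecture}

\begin{conjecture}[Telatar \cite{telatar}]\label{conj}
Let $H$ be an $r\times t$ matrix with i.i.d.\ $\mathcal N_{\mC}(1)$ entries and let $P,R>0$. Every matrix attaining
\[
\Pout(R)=\min_{Q\geq 0,\ \tr Q\leq P}\pp\{\log\det(I_r+HQH^*)\leq R\}
\]
has all its non-zero eigenvalues equal.
\end{conjecture}

The probability depends only on the eigenvalues of $Q$, and it decreases strictly when $Q\neq0$ is scaled up. So we take $Q=\diag(q)$ with $q\in\Theta=\{q\in\mR_+^t:\sum q_i=P\}$, and we write
\[
L=\log\det(I_r+HQH^*),\qquad F(q)=\pp\{L\leq R\}.
\]
We call $q$ \emph{flat} if its non-zero entries are equal, and \emph{isotropic} if all its entries are equal. The function $\Pout$ is a continuous increasing bijection from $(0,\infty)$ to $(0,1)$. We call $q$ \emph{$\eps$-optimal} if it minimizes $F$ at the rate for which $\Pout(R)=\eps$. Throughout, $t\geq2$, the standard normal distribution function and density are $\Phi$ and $\varphi$, and
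\[
z=\Phi^{-1}(\eps),\qquad \lambda(q)=\frac{r^{3/2}|q|}{1+P},\qquad \lambda_{\max}=\frac{r^{3/2}P}{1+P},
\]
where $|\cdot|$ is the Euclidean norm. On $\Theta$ the range of $\lambda$ is $[\lambda_{\max}/\sqrt t,\lambda_{\max}]$.

\begin{theorem}\label{main}
For all $\delta\in(0,\frac12)$ and $P_0>0$ there exist $r_0$ and $C$ with the following property. Let $r\geq r_0$, let $t$ be arbitrary, and let $P\leq P_0$ and $\eps\in[\delta,1-\delta]$. If $q$ is $\eps$-optimal, then:
\begin{enumerate}
\item[(i)] up to a permutation, $q=(a,\dots,a,b,0,\dots,0)$ with $0\leq b<a$, where at most one entry lies strictly between $0$ and $a$;
\item[(ii)] if $P\geq \frac{3}{4r}$, then $q$ is flat, so that Conjecture \ref{conj} holds;
\item[(iii)] $\lambda(q)$ is within $Cr^{-1/2}$ of the point of $[\lambda_{\max}/\sqrt t,\lambda_{\max}]$ closest to $z$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are exact statements about channels of finite size. Part (iii) says how many antennas to switch on. For fixed $P$ and $\eps>\frac12$, their number is
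\[
k=\big(1+O(r^{-1/2})\big)\min\Big\{t,\ \frac{r^3P^2}{z^2(1+P)^2}\Big\}.
\]
The next theorem shows that neither the constant in (ii) nor the family in (i) can be improved.

\begin{theorem}\label{sharp}
Fix $\eps\in(\frac12,1)$ and let $\kappa_c=\frac34\,\frac{z^2}{1+z^2}$. Each statement below holds for all $r$ larger than a bound that does not depend on $t$.
\begin{enumerate}
\item[(a)] Fix $\kappa>\kappa_c$ and $P_0$. If $\kappa/r\leq P\leq P_0$, then every $\eps$-optimal $q$ is flat.
\item[(b)] Fix $0<\kappa<\kappa_c$ and $\eta>0$. If $P=\kappa/r$ and $t\geq r$, then there is an $\eps'$ with $|\eps'-\eps|\leq\eta$ such that no $\eps'$-optimal $q$ is flat.
\item[(c)] Fix an integer $k\geq1$ and $\tau\in(0,1)$. If $t>k$ and $P=zr^{-3/2}(k+\tau)/\sqrt{k+\tau^2}$, then every $\eps$-optimal $q$ has $k$ entries equal to $a$ and one equal to $b$, with $b/a\to\tau$ as $r\to\infty$. At the same rate, every flat allocation has outage probability at least $\eps+c$, where $c>0$ does not depend on $r$ or $t$.
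\end{enumerate}
\end{theorem}

The failure of the conjecture does not require a large array.

\begin{theorem}\label{everyr}
For $t=2$ and every $r\geq2$, there exist $P$ and $R$ for which no minimizer of $F$ is flat.
\end{theorem}

Here is the mechanism behind Theorem \ref{main}. Concentrating the power lowers the mean of $L$ and raises its variance. To first order, $F(q)\approx\Phi(w/\lambda+\lambda/2)$, with $\lambda=\lambda(q)$ and $w=r(R-r\log(1+P))$. For $w>0$ this selects one value of $\sum q_i^2$, which a flat vector cannot match in general. The next term penalizes $\sum q_i^3$, and this forces the shape in (i). Removing the entry $b$ loses on the first term and gains on the second. The threshold $\kappa_c$ is the value of $rP$ beyond which the gain always prevails.

For $r=1$, Conjecture \ref{conj} is proved by Abbe, Huang and Telatar \cite{aht}; see also Jorswieck and Boche \cite{jb}, and Sz\'ekely and Bakirov \cite{sb} for real quadratic forms. We borrow the plan of \cite{aht}, which is to reduce the minimizers to a one-parameter family by optimality conditions on pairs of coordinates and then to study that family. Its convolution identities are specific to $r=1$. Li, Yan and Gu \cite{lyg} found a counterexample for $t=r=2$, at an outage probability of about $0.9$, with the help of a numerical integration. Their search found none for $r=3,4$. Theorem \ref{everyr} uses their test, namely the signs of the derivatives of $F$ at the two flat allocations. Gaussian limits and large-array cumulants of $L$ go back to \cite{hmt,mss}, and Levin and Loyka \cite{ll} prove a version of the conjecture in the large-array limit. A limit law does not locate the exact minimizers. For that we need an Edgeworth expansion that can be differentiated three times in $q$, uniformly in $t$.

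\section{Proofs}

Until the proof of Theorem \ref{everyr}, we assume that $P\leq P_0$ and that $r$ is large. Constants never depend on $r,t,P,R,q$ or on antenna indices. For a random variable $\Psi$, we write $\Psi=\cO(w)$ if, for each $p<\infty$, we have $\|\Psi\|_{L^p}\leq C_pw$ once $r$ is large enough in terms of $p$. Only finitely many moments and derivatives are used, so one $r_0$ suffices.

We use three dimension-free facts about the Gaussian law of $H$.
\begin{itemize}
\item If $\Psi$ is a polynomial of bounded degree, then $\|\Psi\|_{L^p}\leq C_p\|\Psi\|_{L^2}$ \cite[Chapter 5]{janson}.
\item The Poincar\'e inequality: $\operatorname{Var}\Psi\leq\E|\nabla\Psi|^2$.
\item The isoperimetric inequality \cite{borell,st}: a set with smooth boundary and probability $u$ has Gaussian surface measure at least $\varphi(\Phi^{-1}(u))$.
\end{itemize}

Let $h_i$ be the columns of $H$, so that the $X_i=|h_i|^2$ are independent Gamma variables of shape $r$. Put
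\[
A=I+HQH^*,\qquad K=H^*A^{-1}H,\qquad Z=I-Q^{1/2}KQ^{1/2}=(I+Q^{1/2}H^*HQ^{1/2})^{-1}.
\]
Then $0\leq Z\leq I$, and
\begin{equation}\label{dq}
\partial_{q_i}L=K_{ii},\qquad \partial_{q_l}K_{ij}=-K_{il}K_{lj}.
\end{equation}
We obtain smoothness by integrating by parts along a rescaling of the columns, in the manner of Malliavin calculus. Let
\[
m_i=\frac{r}{1+rq_i},\qquad n_i=q_im_i,\qquad s=\frac{|n|}{\sqrt r},\qquad v_i=\frac{n_i}{rs},\qquad V=\diag(v).
\]
Note that $r\sum v_i^2=1$, hence $\|V\|\leq r^{-1/2}$. Define $\D\Psi(H)=\frac{d}{du}\Psi(He^{uV/2})|_{u=0}$. If $\Psi$ is smooth on $\{h_1,\dots,h_t\neq0\}$ and $\Psi,\D\Psi\in L^2$, differentiating the density of $He^{uV/2}$ gives
\begin{equation}\label{ibp}
\E[\D\Psi]=\E[U\Psi],\qquad U=\sum_i v_i(X_i-r).
\end{equation}
We say that $\Psi$ \emph{has size} $w$ if $\D^d\Psi=\cO(w)$ for every $d\geq0$. Sizes add under sums and multiply under products. If $\Psi$ has size $w$ and $1/\Psi=\cO(1/w)$, then $1/\Psi$ has size $1/w$.

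\begin{lemma}\label{sizes}
For $i\neq j$, the variables $K_{ii}$, $1/K_{ii}$, $Z_{ii}$, $K_{ij}$, $1/\D L$ and $U$ have respective sizes $m_i$, $1/m_i$, $m_i/r$, $\sqrt{m_im_j/r}$, $1/s$ and $1$.
\end{lemma}

\begin{proof}
Let $A_i=A-q_ih_ih_i^*$ and $Y_i=h_i^*A_i^{-1}h_i$. The rank-one inversion formula gives
\begin{equation}\label{sm}
Z_{ii}=\frac1{1+q_iY_i},\qquad A^{-1}h_i=Z_{ii}A_i^{-1}h_i,\qquad K_{ii}=Z_{ii}Y_i.
\end{equation}
By Cauchy--Schwarz and $A_i\geq I$, we have $X_i^2/(h_i^*A_ih_i)\leq Y_i\leq X_i$. Moreover
\[
h_i^*A_ih_i/X_i=1+\sum_{l\neq i}q_l\,|h_l^*h_i|^2/X_i=\cO(1),
\]
because each $|h_l^*h_i|^2/X_i$ is a standard exponential and $P\leq P_0$. So $Y_i/r$ and $r/Y_i$ are $\cO(1)$. This gives the $\cO$-bounds for the first three variables.

Let $A_{ij}=A_i-q_jh_jh_j^*$. Using the inversion formula twice, and then $I\leq A_{ij}\leq A_i$,
\[
|K_{ij}|=\frac{Z_{jj}\,|h_i^*A_{ij}^{-1}h_j|}{1+q_ih_i^*A_{ij}^{-1}h_i}\leq Z_{ii}Z_{jj}\,|h_i^*A_{ij}^{-1}h_j| .
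\]
Given all columns except $h_j$, the variable $h_i^*A_{ij}^{-1}h_j$ is a centered Gaussian of variance at most $X_i$. Hence $K_{ij}=\cO(m_im_jr^{-3/2})$, which is enough since $m_i,m_j\leq r$.

For the derivatives, we have
\[
\D K=\tfrac12(VK+KV)-KQVK,\qquad \D Z=ZVZ-\tfrac12(VZ+ZV).
\]
By induction, $\D^dK$ is a fixed linear combination of words $V^{d_0}KQV^{d_1}K\cdots QV^{d_{l-1}}KV^{d_l}$ of total degree $d$ in $V$. Since $\|K^{1/2}QK^{1/2}\|=\|I-Z\|\leq1$, such a word equals $V^{d_0}K^{1/2}WK^{1/2}V^{d_l}$ with $\|W\|\leq\|V\|^{d-d_0-d_l}$. Therefore
\[
|\D^dK_{ij}|\leq C_d\,r^{-d/2}\sqrt{K_{ii}K_{jj}},
\]
also when $i=j$. In the same way $|\D^dZ_{ii}|\leq C_dZ_{ii}$. This proves the first four claims.

It follows that $\D L=\sum v_iq_iK_{ii}$ has size $\sum v_in_i=s$. By Jensen's inequality,
\[
\frac{s}{\D L}\leq\sum_i\frac{v_in_i}{s}\,\frac{m_i}{K_{ii}}=\cO(1).
\]
Finally, $U$ is a centered quadratic polynomial of variance $1$, and $\D^dU=\sum v_i^{d+1}X_i=\cO(1)$ for $d\geq1$.
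\end{proof}

\begin{lemma}\label{decay}
If $\Psi$ has size $w$, then $|\E[\Psi e^{\ii\omega L}]|\leq C_d\,w\,(1+s|\omega|)^{-d}$ for each fixed $d$. Consequently the measure $\E[\Psi;L\in dx]$ has a $\mathcal C^1$ density $f_\Psi$, with $|f_\Psi|\leq Cw/s$ and $|f_\Psi'|\leq Cw/s^2$.
\end{lemma}

\begin{proof}
By \eqref{ibp}, $\ii\omega\,\E[\Psi e^{\ii\omega L}]=\E[e^{\ii\omega L}(U-\D)(\Psi/\D L)]$. The new weight has size $w/s$ by Lemma \ref{sizes}. Repeat this $d$ times, and then apply Fourier inversion.
\end{proof}

By \eqref{dq} and Lemma \ref{decay}, the inversion formula
\begin{equation}\label{inversion}
F(q)=\frac12-\frac1\pi\int_0^\infty\operatorname{Im}\big(e^{-\ii\omega R}\,\E e^{\ii\omega L}\big)\frac{d\omega}{\omega}
\end{equation}
can be differentiated three times under the integral. So $F$ is $\mathcal C^3$ on $\Theta$, up to the boundary. For a symmetric function $\psi$ and $i\neq j$, let
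\begin{equation}\label{Gdef}
G_{ij}[\psi]=\frac{(\partial_i-\partial_j)\psi}{q_i-q_j}
=\frac12\int_0^1\big((\partial_i-\partial_j)^2\psi\big)\Big(q-u\,\frac{q_i-q_j}2(e_i-e_j)\Big)du .
\end{equation}
The integral serves as the definition when $q_i=q_j$. Write $G_{ij}=G_{ij}[F]$. At a minimizer of $F$,
\begin{align}
G_{ij}&\leq0\quad\text{if } q_i\neq q_j,\label{K1}\\
G_{ij}&\geq0\quad\text{if } q_i,q_j>0.\label{K2}
\end{align}
Indeed, power can always be moved from the larger entry to the smaller one, which gives \eqref{K1}. If both entries are positive, it can be moved both ways. Then \eqref{K2} is the first-order condition when $q_i\neq q_j$, and the second-order condition when $q_i=q_j$.

\begin{lemma}\label{highload}
There exists $M=M(\delta,P_0)$ such that, if $F(q)\in[\delta,1-\delta]$ and $\lambda(q)>M$, then $G_{ij}>0$ for all $i\neq j$.
\end{lemma}

\begin{proof}
We first show that
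\begin{equation}\label{Gformula}
G_{ij}=f_{K_{ii}K_{jj}}(R)+f'_{|K_{ij}|^2}(R).
\end{equation}
By continuity we may assume $q_i>q_j>0$. Replace $Q$ by $Q+u(e_ie_j^*+e_je_i^*)$. The eigenvalues $q_i,q_j$ move by $\pm u^2/(q_i-q_j)+O(u^4)$, so the coefficient of $u^2$ in $\E e^{\ii\omega L}$ is $G_{ij}[\E e^{\ii\omega L}]$. On the other hand, $L$ changes by
\[
2u\operatorname{Re}K_{ij}-u^2\big(K_{ii}K_{jj}+\operatorname{Re}K_{ij}^2\big)+O(u^3).
\]
Multiplying $h_j$ by $\ii$ preserves $L$ and changes the sign of $K_{ij}^2$. Hence
\[
G_{ij}[\E e^{\ii\omega L}]=\E\big[e^{\ii\omega L}\big((\ii\omega)^2|K_{ij}|^2-\ii\omega K_{ii}K_{jj}\big)\big],
\]
and \eqref{Gformula} follows from \eqref{inversion}.

By Lemmas \ref{sizes} and \ref{decay}, the second term of \eqref{Gformula} is at most $Cm_im_j/(rs^2)$ in absolute value. To bound the first from below, let $\Psi=K_{ii}K_{jj}$. By \eqref{sm}, the gradient of $L$ in $H$ satisfies
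\[
|\nabla L|^2=4\sum_lq_l^2|A^{-1}h_l|^2\leq \Psi_1:=4\sum_lq_l^2Z_{ll}^2X_l ,
\]
and $\Psi_1$ has size $\sum n_l^2/r=s^2$. The gradient does not vanish where $L>0$. Let $\nu_x$ be the Gaussian surface measure on $\{L=x\}$. The coarea formula gives $f_\Psi(x)=\int\Psi|\nabla L|^{-1}d\nu_x$ for almost every $x>0$, and likewise for $\Psi_1/\Psi$. By isoperimetry and Cauchy--Schwarz,
\[
\varphi\big(\Phi^{-1}(\pp\{L\leq x\})\big)^2\leq\Big(\int d\nu_x\Big)^2\leq f_\Psi(x)\,f_{\Psi_1/\Psi}(x)\leq f_\Psi(x)\,\frac{Cs}{m_im_j}.
\]
The two outer expressions are continuous in $x$, so we may take $x=R$. We obtain
\[
G_{ij}\geq\frac{m_im_j}{s}\Big(c-\frac{C}{rs}\Big).
\]
This is positive unless $rs\leq C/c$. In that case $n_l\leq\sqrt r\,s\leq\frac12$ for all $l$. Then $rq_l\leq2n_l$, and $\lambda(q)\leq2\sqrt r\,|n|=2rs\leq2C/c$. Take $M=2C/c$.
\end{proof}

We turn to bounded $\lambda$. Fix any $M$ and a number $\lambda\in(0,M]$, and change variables by
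\[
q=(1+P)\lambda r^{-3/2}y,\qquad \rho=\frac r\lambda\big(R-r\log(1+P)\big),\qquad p_d=\sum_iy_i^d .
\]
Define
\[
\cA(p)=\Phi\Big(\frac{\rho+\lambda p/2}{\sqrt p}\Big),\qquad
\cB(p)=-\big(\lambda^2\partial_\rho+3\lambda\partial_\rho^2+\partial_\rho^3\big)\cA(p).
\]
These functions and their derivatives in $p$ are bounded on $[\frac16,2]$, uniformly in $\rho\in\mR$ and $\lambda\leq M$.

\begin{lemma}\label{edgeworth}
On the part of the simplex where $\frac16\leq p_2\leq2$,
\[
F=\cA(p_2)+\frac{p_3}{3\sqrt r}\,\cB(p_2)+\cE(y).
\]
Here $\cE$ is symmetric, and $\cE$ and its derivatives of order at most three along directions $e_i-e_j$ are $O(r^{-3/4})$.
\end{lemma}

\begin{proof}
In this proof, ``derivatives'' means the derivatives in the statement. Let $B_i=h_ih_i^*-I$, $S=S(y)=\sum y_iB_i$ and $\nu=\lambda r^{-3/2}$. Then $A=(1+P)(I+\nu S)$. So $F=\pp\{\widetilde L\leq\rho\}$, where $\widetilde L=\frac r\lambda\log\det(I+\nu S)$, that is,
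\begin{equation}\label{taylor}
\widetilde L=\frac{\tr S}{\sqrt r}-\frac{\lambda\tr S^2}{2r^2}+\frac{\lambda^2\tr S^3}{3r^{7/2}}
-\frac{\lambda^3}{r^5}\int_0^1u^3\tr\big[S^4(I+u\nu S)^{-1}\big]du .
\end{equation}

\emph{Step 1: reduction to a sum of independent variables.} The $B_i$ are independent and centered, with $\E\tr B_i^2=r^2$ and $\E\tr B_i^3=r^3+r$. We claim that for all $y\in\mR^t$ in a ball of fixed radius,
\begin{align}
\tr S^2&=r^2p_2+2r\sum_iy_i^2(X_i-r)+\cO(r),\label{S2}\\
\tr S^3&=r^3p_3+\cO(r^{5/2}).\label{S3}
\end{align}
The remainder in \eqref{S2} is
\[
\sum_iy_i^2\big[(X_i-r)^2-2(X_i-r)-r\big]+2\sum_{i<j}y_iy_j\tr B_iB_j .
\]
Each bracket is $\cO(r)$. The variables $\tr B_iB_j$, $i<j$, are orthogonal polynomials of degree four with second moment $r^2$. This proves \eqref{S2}, and shows that the Hilbert--Schmidt norm of $S$ is $\cO(r)$. Next, $\tr S^3$ has mean $(r^3+r)p_3$, and its squared gradient is $36\sum y_i^2|S^2h_i|^2=\cO(r^5)$. The Poincar\'e inequality and the equivalence of moments give \eqref{S3}.

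The remainders in \eqref{S2} and \eqref{S3} are polynomials of degree at most three in $y$. Their derivatives are thus fixed linear combinations of their values at bounded points, and obey the same bounds.

In the last term of \eqref{taylor} we have $\|(I+u\nu S)^{-1}\|\leq1+P$, so this term is $\cO(1/r)$. A derivative either replaces a factor $S$ by $S(e_i-e_j)=\cO(r)$, or inserts $\nu S(e_i-e_j)=\cO(1)$ and another resolvent. So the bound holds for the derivatives too. Thus $\widetilde L=L_0+\cR$, where $\cR$ and its derivatives are $\cO(1/r)$ and
\[
L_0=\sum_ic_i\frac{X_i-r}{\sqrt r}-\frac\lambda2p_2+\frac{\lambda^2}{3\sqrt r}p_3,\qquad c_i=y_i-\frac{\lambda y_i^2}{\sqrt r}.
\]

\emph{Step 2: frequencies $0<\omega\leq r^{1/16}$.} The derivatives of $L_0$ are $\cO(1)$. Hence
\[
\E e^{\ii\omega\widetilde L}-\E e^{\ii\omega L_0}=\E\big[e^{\ii\omega L_0}(e^{\ii\omega\cR}-1)\big]
\]
and its derivatives are $O(r^{-1}\omega(1+\omega)^3)$. Now expand $\log\E e^{x(X_i-r)}=-r(x+\log(1-x))$ to third order at $x=\ii\omega c_i/\sqrt r$. With $\varpi(x)=\lambda^2x-3\lambda x^2+x^3$, this gives
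\[
\E e^{\ii\omega L_0}=\exp\Big\{-\frac{\omega^2+\ii\omega\lambda}2p_2+\frac{\varpi(\ii\omega)}{3\sqrt r}p_3+O\Big(\frac{\omega^2+\omega^4}r\Big)\Big\},
\]
and the derivatives of the remainder obey the same bound. The last two terms of the exponent are bounded. Put
\[
\chi(\omega)=e^{-(\omega^2+\ii\omega\lambda)p_2/2}\Big(1+\frac{\varpi(\ii\omega)}{3\sqrt r}p_3\Big).
\]
Since $p_2\geq\frac16$, the Gaussian factor absorbs all powers of $\omega$. So $\E e^{\ii\omega\widetilde L}-\chi(\omega)$ and its derivatives are $O(r^{-1}\omega(1+\omega)^3)$. The integral of this bound against $d\omega/\omega$ is $O(r^{-3/4})$.

\emph{Step 3: frequencies $\omega>r^{1/16}$.} We have $rq_i\leq1$ for all $i$, so $s\geq\sqrt r\,|q|/2\geq\lambda/(5r)$. By \eqref{dq}, the first derivatives of $\widetilde L$ are $(1+P)(K_{ii}-K_{jj})/\sqrt r$. Each further derivative brings a factor $(1+P)\nu$ and one more entry of $K$. So all derivatives of $\widetilde L$ have size $\sqrt r$. By Lemma \ref{decay} with $d=43$, the function $\E e^{\ii\omega\widetilde L}$ and its derivatives are $O(r^{3/2}\omega^{-40})$. The integral of this bound against $d\omega/\omega$ is $O(1/r)$. The contribution of $\chi$ is smaller still.

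Finally, the first factor of $\chi$ is the characteristic function of the normal law whose distribution function at $\rho$ is $\cA(p_2)$. Multiplication by $\ii\omega$ corresponds to $-\partial_\rho$. The inversion formula completes the proof.
\end{proof}

From here on $G_{ij}$ is computed in the variables $y$, which only multiplies it by a positive constant. Averaging two coordinates divides $p_2$ by at most two. So for $\frac13\leq p_2\leq2$, Lemma \ref{edgeworth} and the integral in \eqref{Gdef} give
\begin{equation}\label{Gexp}
G_{ij}=2\cA'(p_2)+\frac{(y_i+y_j)\cB(p_2)+\frac23p_3\cB'(p_2)}{\sqrt r}+g_{ij},
\end{equation}
where $g_{ij}=G_{ij}[\cE]$ and all $(\partial_l-\partial_{l'})g_{ij}$ are $O(r^{-3/4})$. For distinct $i,j,l$, the value $g_{il}(y)$ is that of $g_{ij}$ at the point obtained by exchanging $y_j$ and $y_l$. The mean value theorem between these two points gives, for $\frac23\leq p_2\leq2$,
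\begin{equation}\label{triple}
G_{ij}-G_{il}=\frac{y_j-y_l}{\sqrt r}\,\big(\cB(p_2)+O(r^{-1/4})\big).
\end{equation}
The error here is proportional to $y_j-y_l$. This is what allows exact conclusions about the minimizers. With $\zeta=\rho+\lambda/2$, direct differentiation gives $\cA(1)=\Phi(\zeta)$ and
\begin{equation}\label{values}
\begin{aligned}
2\cA'(1)&=(\lambda-\zeta)\varphi(\zeta),\\
4\cA''(1)&=\big(3\zeta-2\lambda-\zeta(\lambda-\zeta)^2\big)\varphi(\zeta),\\
\cB(1)&=(1-\lambda^2+3\lambda\zeta-\zeta^2)\varphi(\zeta).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, parts (i) and (iii)]
Let $q$ be $\eps$-optimal, with $q_1\geq\dots\geq q_t$. Take $M\geq\Phi^{-1}(1-\delta)$ as in Lemma \ref{highload}. If $\lambda(q)>M$, then $q$ is isotropic by that lemma and \eqref{K1}. In this case $\lambda(q)=\lambda_{\max}/\sqrt t>z$, and all claims hold.

Otherwise, apply Lemma \ref{edgeworth} with $\lambda=\lambda(q)$, so that $p_2=1$ at $q$. Then $\eps=\Phi(\zeta)+O(r^{-1/2})$, hence $\zeta=z+O(r^{-1/2})$. By \eqref{Gexp} and \eqref{values},
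\[
G_{ij}=(\lambda-z)\varphi(z)+O(r^{-1/2}).
\]
If $q$ is not isotropic, that is if $\lambda>\lambda_{\max}/\sqrt t$, then \eqref{K1} gives $\lambda\leq z+Cr^{-1/2}$. If $q_2>0$, that is if $\lambda<\lambda_{\max}$, then \eqref{K2} gives $\lambda\geq z-Cr^{-1/2}$. This proves (iii).

Call $q$ \emph{intermediate} if it is not isotropic and $q_2>0$. Any other $q$ is flat. For an intermediate minimizer, both $\lambda$ and $\zeta$ equal $z+o(1)$. By \eqref{values}, whenever $p=1+o(1)$,
\begin{equation}\label{critical}
4\cA''(p)=z\varphi(z)+o(1),\qquad \cB(p)=\beta+o(1),\qquad\text{where }\beta=(1+z^2)\varphi(z).
\end{equation}
Suppose that (i) fails. Then $y_1>y_j\geq y_l>0$ for some $j\neq l$, and \eqref{K1} and \eqref{K2} give $G_{l1}\leq0\leq G_{lj}$. But \eqref{triple} and \eqref{critical} give
\[
G_{l1}-G_{lj}=r^{-1/2}(y_1-y_j)(\beta+o(1))>0,
\]
a contradiction.
\end{proof}

It remains to study the segments that join consecutive flat allocations. Fix $\kappa>0$ and assume $rP\geq\kappa$. Let $q$ be an intermediate $\eps$-optimal allocation with $k$ entries equal to $a$, and keep the normalization $\lambda=\lambda(q)\leq M$. Put
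\[
\Sigma=\sum_iy_i=\frac{\lambda_{\max}}\lambda\geq c\sqrt r,\qquad \Lambda=\frac{z^2}{(1+z^2)\,rP}.
\]
Since $p_2=1$ at $q$, we have $k\leq\Sigma^2\leq k+1$. In particular $k\to\infty$. For $j<t$ and $u\in[0,1]$, let
\[
y^j(u)=\frac{\Sigma}{j+1}\Big(\underbrace{1+\frac uj,\dots,1+\frac uj}_{j},\,1-u,\,0,\dots,0\Big),\qquad
\gamma_j(u)=\frac{\sqrt r\,\Sigma}{\beta}\,G_{1,j+1}\big(y^j(u)\big).
\]
Thus $y^j(0)$ is flat on $j+1$ antennas and $y^j(1)$ is flat on $j$ antennas.

\begin{lemma}\label{segment}
As $r\to\infty$ and $j/k\to1$, we have, uniformly in $u\in[0,1]$ and for some $C_j>0$,
\begin{align}
\gamma_j'(u)&=\Lambda u-1+o(1),\label{slope}\\
F(y^j(u))-F(y^j(0))&=C_j\Big[u^2\gamma_j(u)+u^3\Big(\frac13-\frac{\Lambda u}4+o(1)\Big)\Big].\label{gain}
\end{align}
If $j+1<t$, then also $\gamma_{j+1}(1)=\gamma_j(1)-\Lambda/2+o(1)$.
\end{lemma}

\begin{proof}
Let $\alpha=\Sigma/(j+1)=(1+o(1))/\Sigma$. Along the segment,
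\[
p_2=\alpha^2(j+1)\Big(1+\frac{u^2}j\Big)=1+o(1),\qquad \frac{dp_3}{du}=O(\alpha^3),\qquad
\frac{d}{du}(y_1+y_{j+1})=-\alpha\Big(1-\frac1j\Big).
\]
The velocity $dy^j/du$ is $\alpha$ times an average of vectors $e_i-e_{j+1}$. Differentiating \eqref{Gexp} therefore gives
\[
\frac{d}{du}G_{1,j+1}=4\alpha^2\Big(1+\frac1j\Big)u\,\cA''(p_2)-\frac{\alpha}{\sqrt r}\Big(1-\frac1j\Big)\cB(p_2)+O(\alpha^2r^{-1/2}+\alpha r^{-3/4}).
\]
Also $\sqrt r\,\alpha=(1+o(1))\lambda(1+P)/(rP)=z/(rP)+o(1)$, which is bounded. With \eqref{critical}, this proves \eqref{slope}.

By symmetry in the first $j$ coordinates,
\[
\frac d{du}F(y^j(u))=\alpha(\partial_1-\partial_{j+1})F=\alpha^2\Big(1+\frac1j\Big)u\,G_{1,j+1}.
\]
This is a positive constant times $2u\gamma_j(u)$. Since $\int_0^u2x\gamma_j(x)\,dx=u^2\gamma_j(u)-\int_0^ux^2\gamma_j'(x)\,dx$, we obtain \eqref{gain}.

Finally, apply \eqref{triple} at the point $y^{j+1}(1)=y^j(0)$, where $y_{j+1}=\alpha$ and $y_{j+2}=0$. It gives $\gamma_{j+1}(1)=\gamma_j(0)-1+o(1)$. By \eqref{slope}, $\gamma_j(0)=\gamma_j(1)+1-\Lambda/2+o(1)$.
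\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and Theorem \ref{sharp}(a)]
In both cases $rP$ is bounded below, and $\Lambda\leq\frac43-c$ for a constant $c>0$. Suppose that a minimizer has $b>0$. It is then intermediate, and equal to $y^k(u)$ for some $u\in(0,1)$. By \eqref{K1} and \eqref{K2}, $\gamma_k(u)=0$. Now \eqref{gain} gives $F(y^k(u))>F(y^k(0))$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Choose a fixed compact interval $J\subset(\frac12,1)\cap[\eps-\eta,\eps+\eta]$ of positive length on which $\Lambda\geq\frac43+c$. Here $z$ and $\Lambda$ are evaluated at the level $\eps'\in J$. Suppose that every level in $J$ has a flat minimizer.

Since $t\geq r$, we have $\lambda_{\max}/\sqrt t\leq\kappa<\frac34\frac{z^2}{1+z^2}\leq\frac38z$, while $\lambda_{\max}\to\infty$. By Theorem \ref{main}(iii), every minimizer has $\lambda=z+o(1)$ and is intermediate. A flat minimizer thus has $(1+o(1))\kappa^2r/z^2$ active antennas.

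Let $J_k$ be the set of levels in $J$ at which the flat allocation on $k$ antennas is optimal. These finitely many closed sets cover $J$, and for large $r$ none of them contains both endpoints. As $J$ is connected, two of them meet. So at some level the flat allocations on $k$ and on $k'$ antennas are both optimal, with $k<k'<t$ and $k'/k=1+o(1)$.

Apply Lemma \ref{segment} at the first of them. By \eqref{K1}, $\gamma_k(1)\leq0$. The last claim of the lemma gives, by induction, $\gamma_j(1)\leq0$ for all $k\leq j<k'$. Since $\Lambda\geq\frac43+c$, formula \eqref{gain} then gives $F(y^j(1))<F(y^j(0))$ for these $j$. So the outage probability increases strictly with each antenna added from $k$ to $k'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
A vector as in Theorem \ref{main}(i), with $k'$ entries equal to $a$ and $b/a=\tau'$, has
\[
P^2/|q|^2=d(k',\tau'),\qquad\text{where } d(k',\tau')=\frac{(k'+\tau')^2}{k'+\tau'^2}.
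\]
As $\tau'$ goes from $0$ to $1$, this increases continuously and strictly from $k'$ to $k'+1$. With the given $P$,
\[
\lambda(q)=\frac{z}{1+P}\sqrt{\frac{d(k,\tau)}{d(k',\tau')}} .
\]
Since $k<d(k,\tau)<k+1\leq t$, the number $z$ lies in the range of $\lambda$ for large $r$. Theorem \ref{main}(iii) gives $\lambda(q)\to z$ for minimizers. Hence $k'=k$ and $\tau'\to\tau$.

Every allocation $q'$ has $\lambda'=\lambda(q')\leq z\sqrt{k+1}$. Lemma \ref{edgeworth}, normalized at $q'$, gives
\[
F(q')=\Phi\Big(\frac w{\lambda'}+\frac{\lambda'}2\Big)+O(r^{-1/2}),\qquad w=r\big(R-r\log(1+P)\big).
\]
Applied to a minimizer, this shows that $w\to z^2/2$. If $q'$ is flat, then $P^2/|q'|^2$ is an integer, so $\lambda'$ stays away from $z$. Then $w/\lambda'+\lambda'/2$ exceeds $z$ by at least a positive constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{everyr}]
Let $e^R=1+x$ with $x=\mu(2+\mu)$, where $\mu>0$ is chosen below. We show that neither $(P,0)$ nor $(P/2,P/2)$ is a local minimizer.

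\emph{The point $(P,0)$.} Decomposing $h_2$ along $h_1$ gives
\[
\det A=1+q_1X_1(1+q_2X')+q_2(X'+X''),
\]
where $X_1,X',X''$ are independent Gamma variables of shapes $r$, $r-1$ and $1$. Hence
\[
F(P-q_2,q_2)=\pp\Big\{X_1\leq\frac{x-q_2(X'+X'')}{(P-q_2)(1+q_2X')}\Big\}.
\]
The derivative at $q_2=0$ has the sign of $1/P-(r-1)-r/x$. So $(P,0)$ is not a local minimizer when $P>P_*$, where $1/P_*=r-1+r/x$.

\emph{The point $(P/2,P/2)$.} Let $T$ and $\Delta$ be the trace and determinant of $\frac P2H^*H$. Put $\Xi=T^2-4\Delta$ and $\sigma=2/P$. By the Wishart eigenvalue density, $(T,\Delta)$ has a density $g$ proportional to $\Xi^{1/2}\Delta^{r-2}e^{-\sigma T}$ on $\{T,\Delta,\Xi>0\}$. For $q=\frac P2(1+u,1-u)$,
\[
\det A=1+T+(1-u^2)\Delta+u\sqrt\Xi\,W,
\]
where $W$ is uniform on $[-1,1]$ and independent of $(T,\Delta)$.

The density of $Q^{1/2}H^*HQ^{1/2}$ is smooth in $u$. So $F$ is a smooth even function of $u$, with derivatives that are continuous in $x$. For a smooth test function $\phi$, the coefficient of $u^2$ in $\E\phi(\det A-1)$ is $\E[-\Delta\phi'(T+\Delta)+\frac16\Xi\phi''(T+\Delta)]$. Hence the coefficient of $u^2$ in $F$ is
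\begin{equation}\label{second}
\int\Delta g\,d\Delta+\frac16\frac{d}{dx}\int\Xi g\,d\Delta=\frac16\int(6\Delta+3T-\sigma\Xi)\,g\,d\Delta,
\end{equation}
where $T=x-\Delta$ in the integrals. By continuity in $P$, it suffices to show that \eqref{second} is negative at $P=P_*$.

Substitute $\Delta=\mu^2(1-w)$ with $w\in[0,1]$. Then $T=2\mu+\mu^2w$ and $\Xi=\mu^2w(4+4\mu+\mu^2w)$. Put
\[
\theta=\sigma\mu^2=2\mu^2(r-1)+\frac{2\mu r}{2+\mu},\qquad
\psi(w)=\theta w(4+4\mu+\mu^2w)+3\mu^2w-6\mu(1+\mu).
\]
Then \eqref{second} is a negative multiple of $\E[\psi(w)(4+4\mu+\mu^2w)^{1/2}]$, where $w$ has density proportional to $w^{1/2}(1-w)^{r-2}e^{-\theta w}$. Both factors under the expectation are increasing, hence positively correlated. So it is enough to prove $\E\psi(w)>0$.

Let $\xi_j=\E w^{j+1}/\E w^j$. Integrating the derivative of $w^{j+3/2}(1-w)^{r-1}e^{-\theta w}$ over $[0,1]$ gives
\begin{equation}\label{cf}
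\xi_j=\frac{j+3/2}{j+r+1/2+\theta(1-\xi_{j+1})}.
\end{equation}
Divide $\E\psi(w)$ by $4\mu(1+\mu)\xi_0$ and use \eqref{cf} with $j=0$. The inequality $\E\psi(w)>0$ becomes
\begin{equation}\label{need}
\frac{4+5\mu}{4+4\mu}\,\theta\xi_1>r+\frac12-\frac{1-\mu}\mu\,\theta-\frac{3\mu}{4+4\mu}.
\end{equation}

For $r\geq5$ take $\mu=\frac13$, so that $\theta=(32r-14)/63$. The right side of \eqref{need} is $\frac{109}{144}-\frac r{63}<0.68$. By \eqref{cf}, the left side is at least $\frac{85}{32}\,\theta/(r+\frac32+\theta)$. This increases with $r$ and exceeds $0.69$ at $r=5$.

For $r\leq4$, start from $\xi_4\geq0$ and apply \eqref{cf} three times to bound $\xi_1$ from below:
\[
\begin{array}{c|c|c|c|c}
r&\mu&\theta&\text{\eqref{need} holds if }\xi_1>&\text{\eqref{cf} gives }\xi_1>\\\hline
2&2/3&17/9&0.6043&0.6057\\
3&1/2&11/5&0.441&0.452\\
4&1/3&38/21&0.361&0.387
\end{array}
\]
So \eqref{need} holds in every case.
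\end{proof}

\section{Discussion}

Theorem \ref{everyr} shows that $r=1$ is the only number of receive antennas for which Conjecture \ref{conj} holds without restriction. Theorem \ref{main} shows that, for large arrays and in its range of parameters, the restriction is mild. The product $rP$ is the average SNR summed over the receive antennas, and the condition $rP\geq3/4$ asks for about $-1.25$ dB. Below this level the failure is substantial. By Theorem \ref{sharp}(c), for large $r$ it occurs for every $t\geq2$ and at any given outage level in $(\frac12,1)$, and the loss in outage probability does not vanish as the array grows.

Theorem \ref{main} does not cover small $r$. It does not cover an SNR that tends to infinity, or an outage level that tends to $0$ or $1$, with $r$ fixed. We have not computed $r_0$. The results suggest the following replacement for Conjecture \ref{conj}.

\begin{conjecture}\label{corrected}
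For all $t,r,P$ and $R$, every minimizer of $F$ is a permutation of a vector $(a,\dots,a,b,0,\dots,0)$ with $0\leq b<a$.
\end{conjecture}

This is true for $r=1$ by \cite{aht}, it is trivial for $t=2$, and Theorem \ref{main}(i) proves it in the range treated here. By Theorem \ref{sharp}(c), no smaller closed family of shapes can contain all the minimizers. The proof of Theorem \ref{main}(i) also isolates what is missing in general. It would be enough to show that, if $q_1>q_2\geq q_3>0$ and $G_{13}=0$, then $G_{23}<0$.

\end{document}
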